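\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\la}{\lambda}
\newcommand{\eps}{\epsilon}
\newcommand{\Spec}{\mathtt{Spec}}
\DeclareMathOperator{\Var}{var}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{spec}

\title{Optimal concentration of augmented hives from a filtration of tensor products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Narayanan, Sheffield and Tao showed that the entries of a random augmented hive with GUE boundary data have variance $o(n^4)$. We prove a bound of optimal order for arbitrary deterministic spectra $\la,\mu$: the variance of every hive entry is at most half the empirical variance of either spectrum, and the tails are Gaussian at the same scale. For spectra of size $O(n)$ the variance is thus $O(n^2)$, and the same holds for integer hives. For GUE data we find the exact order of the variance at every vertex. We also show that the $O(n^2)$ bound fails if the third side is prescribed too. The main ingredient is a filtration of a tensor product of two representations of $\mathrm{GL}_n$, which counts hives according to one entry and which the Lie algebra shifts by at most one step.
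\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Hives, Hermitian matrices, and tensor products}

Let $n\ge2$. We write $\Spec$ for the set of non-increasing tuples in $\R^n$, and $\Spec^\circ$ for the strictly decreasing ones. For $\la\in\Spec$ put $\kappa_k(\la)\coloneqq\la_1+\dots+\la_k$. For a Hermitian matrix $A$ with ordered spectrum $\spec A$, put $\kappa_k(A)\coloneqq\kappa_k(\spec A)$. We follow the conventions of \cite{NST}.

\begin{definition}[Hives and augmented hives]
Let $T\coloneqq\{(i,j)\in\Z^2:0\le i\le j\le n\}$. A \emph{hive} with sides $\la,\mu,\nu\in\Spec$ is a function $h\colon T\to\R$ with
$$h(0,k)=\kappa_k(\la),\qquad h(k,n)=\kappa_n(\la)+\kappa_k(\mu),\qquad h(k,k)=\kappa_k(\nu)$$
which satisfies the following inequalities whenever all four points lie in $T$:
\begin{align}
h(i,j)+h(i+2,j+1)&\le h(i+1,j)+h(i+1,j+1),\label{rh1}\\
h(i,j)+h(i+1,j+2)&\le h(i+1,j+1)+h(i,j+1),\label{rh2}\\
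h(i,j)+h(i+1,j-1)&\le h(i,j-1)+h(i+1,j).\label{rh3}
\end{align}
An \emph{augmented hive} with sides $\la,\mu$ consists of a hive with sides $\la,\mu,\nu$ for some $\nu$, together with a Gelfand--Tsetlin pattern with top row $\nu$. The latter is an array $(\nu_{a,k})_{1\le a\le k\le n}$ with $\nu_{a,n}=\nu_a$ and $\nu_{a,k+1}\ge\nu_{a,k}\ge\nu_{a+1,k+1}$.
\end{definition}

For $\la,\mu\in\Spec^\circ$, the augmented hives form a polytope of dimension $n(n-1)$. The side $\nu$ of a uniform point of this polytope is distributed as $\spec(A+B)$, where $A,B$ are independent, unitarily invariant, and have spectra $\la,\mu$; see \cite[\S1.1]{NST}. We call $(A,B)$ a \emph{Haar pair} with these spectra.

When $\la,\mu,\nu$ are integral, they index irreducible representations $V_\la,V_\mu,V_\nu$ of $G\coloneqq\mathrm{GL}_n(\C)$. The integer hives then count the multiplicity of $V_\nu$ in $V_\la\otimes V_\mu$ \cite{KT,Buch}, and the integer patterns with top row $\nu$ count $\dim V_\nu$.

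\subsection{Fluctuations in the large $n$ limit}

In the usual normalization the spectra have size $O(n)$, so hive entries have size $O(n^2)$ and variance trivially $O(n^4)$. Fix $\sigma_\la,\sigma_\mu>0$, and let $M,M'$ be independent GUE matrices, each with density proportional to $e^{-\tr M^2/2}$. The \emph{GUE hive} is obtained by taking $\la=\spec(\sigma_\la\sqrt nM)$ and $\mu=\spec(\sigma_\mu\sqrt nM')$, and then drawing a uniform augmented hive with these sides. Its law is log-concave \cite[\S1.2]{NST}. The main theorem of Narayanan, Sheffield and Tao \cite{NST} is that $\Var h(v)=o(n^4)$ for this model, uniformly in $v\in T$. They asked what happens for general boundary conditions, both real and integer.

Narayanan later identified the limit shape of the GUE hive \cite{NarLimit}, and extended the $o(n^4)$ bound and the limit theorem to the octahedron recurrence with GUE data \cite{NarOct}. For sufficiently regular deterministic boundary profiles there is a large deviation principle of Narayanan and Sheffield \cite{NS}. Narayanan and Vu \cite{NV} recently proved that its surface tension is strictly convex. They obtain concentration at scale $o(n^2)$ for the third side, and for the whole hive under a regularity hypothesis on a minimizer.

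Our main result needs no hypothesis on the spectra. Write
$$s(\la)^2\coloneqq\frac1n\sum_{a=1}^n\Big(\la_a-\frac{\kappa_n(\la)}n\Big)^2$$
for the empirical variance of $\la$. We use $X\ll Y$ to mean $|X|\le CY$, and $X\asymp Y$ to mean $X\ll Y\ll X$. The constants are absolute, except that for the GUE hive they may depend on $\sigma_\la,\sigma_\mu$.

\begin{theorem}[Optimal concentration of augmented hives]\label{main}
Let $\la,\mu\in\Spec^\circ$, let $h$ be the hive in a uniform augmented hive with sides $\la,\mu$, and put $s\coloneqq\min(s(\la),s(\mu))$.
\begin{itemize}
\item[(i)] For all $v\in T$ and $t>0$,
\begin{equation}\label{mainbound}
\Var h(v)\le\frac{s^2}2,\qquad \P\big(|h(v)-\E h(v)|\ge t\big)\le2\exp\Big(-\frac{t^2}{4s^2}\Big).
\end{equation}
\item[(ii)] Conversely,
$$\max_{v\in T}\Var h(v)\gg\frac{s(\la)^2s(\mu)^2}{(\la_1-\la_n+\mu_1-\mu_n)^2}.$$
Moreover, for every $n$ and $\mu$ one has $\sup_\la\max_v\Var h(v)\ge s(\mu)^2/4$.
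\end{itemize}
\end{theorem}

Thus spectra of size $O(n)$ always give $\Var h(v)=O(n^2)$. This order is attained at some vertex whenever also $s(\la),s(\mu)\gg n$, and the constant $1/2$ is within a factor of two of the best possible. By a union bound, the whole hive is within $O(n\sqrt{\log n})$ of its mean with high probability.

For integer hives, the empirical variance is replaced by the normalized Casimir eigenvalue
$$\tilde s(\la)^2\coloneqq s(\la)^2+\frac1n\sum_{a<b}(\la_a-\la_b),$$
which is again $O(n^2)$ for spectra of size $O(n)$.

\begin{theorem}[Integer hives]\label{integer}
Let $\la,\mu\in\Spec\cap\Z^n$, and let $h$ be the hive in a uniform integer augmented hive with sides $\la,\mu$. Then \eqref{mainbound} holds with $s\coloneqq\min(\tilde s(\la),\tilde s(\mu))$.
\end{theorem}

For the model of \cite{NST} we obtain matching bounds at each individual vertex.

\begin{theorem}[Exact order for GUE]\label{gue}
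For the GUE hive one has
$$\Var h(i,j)\asymp n^{2/3}j^{4/3}$$
uniformly in $n$ and $(i,j)\in T$. Moreover, with $\sigma^2\coloneqq n(j\sigma_\la^2+i\sigma_\mu^2)$, one has $\Var h(i,j)\le\sigma^2$ and $\P(|h(i,j)-\E h(i,j)|\ge t)\le2e^{-t^2/2\sigma^2}$ for $t>0$.
\end{theorem}

By the law of total variance, Theorem \ref{main} also bounds $\Var(h(v)\mid\nu)$ on average over $\nu$. One might hope for the same bound for every $\nu$, but this is false.

\begin{proposition}[Three prescribed sides]\label{three}
If $3$ divides $n$, there are $\la,\mu,\nu\in\Spec^\circ$ with entries $O(n)$ such that the uniform hive with sides $\la,\mu,\nu$ has $\Var h(n/3,2n/3)\ge n^3/40$.
\end{proposition}

\subsection{Methods of proof}

The argument of \cite{NST} uses the octahedron recurrence, bounds towards the KLS conjecture, and decorrelation of eigenvalue gaps. We take a different route and begin with integer hives. In Section \ref{filt-sec} we construct a self-adjoint operator $K$ on $V_\la\otimes V_\mu$ whose eigenvalues, with multiplicity, are the values of $h(v)$ on the integer augmented hives. It commutes with the diagonal action of $G$, and the Lie algebra of either factor connects only equal or adjacent eigenvalues. The spectral gap of the Casimir operator then bounds the variance, and an entropy inequality bounds the tails (Section \ref{conc-sec}). Real hives follow by scaling.

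The eigenvalues of $K$ are found by matching initial monomials of highest weight vectors with Littlewood--Richardson tableaux. That idea is known; see Howe, Tan and Willenbring \cite{HTW}, and see \cite{Kam,Manon} for related uses of valuations. We prove the version we need, since it matters that the monomial order can be adapted to $v$.

For random boundary data we must also compare different choices of $\la,\mu$. This is done by the following classical limit of $K$, constructed in Section \ref{matrix-sec}.

\begin{theorem}[A convex matrix model]\label{matrix}
For each $v=(i,j)\in T$ there is a convex, positively homogeneous function $H_v$ on pairs of Hermitian matrices, invariant under simultaneous unitary conjugation, with the following properties.
\begin{itemize}
\item[(i)] If $(A,B)$ is a Haar pair with spectra $\la,\mu\in\Spec^\circ$, then $(\spec(A+B),H_v(A,B))$ has the law of $(\nu,h(v))$ for a uniform augmented hive with sides $\la,\mu$.
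\item[(ii)] $H_v(A,B)\le\kappa_j(A)+\kappa_i(B)$ and $H_v(A,B)\le\kappa_{j-i}(A)+\kappa_i(A+B)$.
\item[(iii)] $H_v(A,B)\ge\tr(AP_1)+\tr(BP_2)$ for all orthogonal projections $P_1\ge P_2$ of ranks $j$ and $i$.
\end{itemize}
\end{theorem}

The supremum of the lower bounds in (iii) is the expression that Danilov and Koshevoy \cite{DK} proposed for attaching a hive to $(A,B)$; see also \cite{Lombard}. Theorem \ref{matrix} concerns one vertex at a time, and we do not claim that $v\mapsto H_v(A,B)$ is a hive. Section \ref{gue-sec} combines it with standard edge estimates for GUE to prove Theorem \ref{gue}. Section \ref{lower-sec} proves Theorem \ref{main}(ii) and Proposition \ref{three}.

\section{A filtration that counts hives}\label{filt-sec}

Fix $v=(i,j)\in T$. Let $t_k(z)$ be the diagonal matrix whose first $k$ entries are $z$ and whose other entries are $1$. In a finite-dimensional rational representation $W$ of $G\times G$, say that a vector has \emph{degree} $c$ if $(t_j(z),t_i(z))$ multiplies it by $z^c$. Let $W_{\le c}$ be the span of the vectors of degree at most $c$, and define
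$$\F_cW\coloneqq\bigcap_{g\in G}(g,g)W_{\le c}.$$
This is the largest subspace of $W_{\le c}$ invariant under the diagonal copy of $G$. The construction respects direct sums and isomorphisms.

\begin{lemma}\label{formal}
For every $\xi\in\mathfrak{gl}_n$, the operators $(\xi,0)$ and $(0,\xi)$ map $\F_cW$ into $\F_{c+1}W$. Also $\F_cW\otimes\F_{c'}W'\subset\F_{c+c'}(W\otimes W')$.
\end{lemma}

\begin{proof}
A matrix unit in either factor changes degrees by at most one, so $(\xi,0)W_{\le c}\subset W_{\le c+1}$ for all $\xi$. Now use $(\xi,0)(g,g)=(g,g)(g^{-1}\xi g,0)$ and intersect over $g$. The same applies to $(0,\xi)$. The last claim holds because degrees add under tensor products.
\end{proof}

\begin{proposition}[Graded Littlewood--Richardson rule]\label{graded}
Let $\la,\mu,\nu\in\Spec\cap\Z^n$ and $W=V_\la\otimes V_\mu$. The multiplicity of $V_\nu$ in $\F_cW$ equals the number of integer hives with sides $\la,\mu,\nu$ and $h(v)\le c$.
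\end{proposition}

\begin{proof}
Twisting the first or second factor by the determinant shifts both the degree and $h(v)$ by $j$ or $i$ respectively. So we may assume $\la_n,\mu_n\ge0$.

\emph{Step 1: coordinates on hives.} A function on $T$ with the boundary values prescribed by $\la,\mu$ can be written uniquely as
\begin{equation}\label{coords}
h(k,l)=\kappa_l(\la)+\kappa_k(\mu)-\sum_{a\le k,\ b>l}m_{ab}
\end{equation}
for an array $m=(m_{ab})_{1\le a<b\le n}$, which is integral exactly when $h$ is. On substitution, \eqref{rh3} becomes $m_{ab}\ge0$. The inequalities \eqref{rh1}, \eqref{rh2} and the third boundary condition become
\begin{align}
\sum_{b>l}m_{kb}-\sum_{b>l+1}m_{k+1,b}&\le\mu_k-\mu_{k+1}&&(1\le k\le l<n),\label{rows}\\
\sum_{a\le l}m_{a,k+1}-\sum_{a<l}m_{ak}&\le\la_k-\la_{k+1}&&(1\le l\le k<n),\label{cols}\\
\sum_{a<k}m_{ak}-\sum_{b>k}m_{kb}&=\nu_k-\la_k-\mu_k&&(1\le k\le n).\label{weight}
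\end{align}
In the corresponding Littlewood--Richardson tableau, $m_{ab}$ is the number of entries $a$ in row $b$ \cite{Buch}.

\emph{Step 2: highest weight vectors as polynomials.} A \emph{top minor} of size $k$ of an $n\times n$ matrix is a minor using the first $k$ rows. We realize $V_\mu$ as the span of the products of top minors having $\mu_k-\mu_{k+1}$ factors of size $k$ for each $k$, where $\mu_{n+1}=0$. The group acts by right multiplication of the matrix. The products whose column sets are the columns of a semistandard tableau of shape $\mu$ form a basis \cite[Chapter 8]{Fulton}.

Thus $W$ consists of polynomials $F(X,Y)$ in two matrices. Multiplying $X$ and $Y$ on the left by lower triangular matrices multiplies $F$ by the characters $\la$ and $\mu$ of their diagonals. In particular $F$ is determined by its restriction to $N\times N$, where $N$ is the group of upper unitriangular matrices.

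Let $F$ be a highest weight vector of weight $\nu$ for the diagonal action, and put $p(u)\coloneqq F(I,u)$ for $u\in N$. Invariance under $N$ gives
$$F(u_1,u_2)=p(u_2u_1^{-1})\qquad(u_1,u_2\in N),$$
so $F\mapsto p$ is injective. Call its image $\mathcal P$. By the Littlewood--Richardson rule, $\dim\mathcal P$ is the number of non-negative integer solutions of \eqref{rows}--\eqref{weight}. For diagonal $t$ we have $p(t^{-1}ut)=t^{\nu-\la-\mu}p(u)$, so every monomial $u^m=\prod_{a<b}u_{ab}^{m_{ab}}$ of $p$ satisfies \eqref{weight}.

\emph{Step 3: initial monomials.} Call $u_{ab}$ a \emph{corner variable} if $a\le i$ and $b>j$. Let $\ord p$ be the least degree in the corner variables of a monomial of $p$. Give $u_{ab}$ the weight
$$\omega_{ab}\coloneqq1_{a\le i,\ b>j}+\eps(b-a)^2\qquad(a\le b).$$
Then $\omega_{aa}=0$, and
\begin{equation}\label{monge}
\omega_{ab}+\omega_{a'b'}<\omega_{ab'}+\omega_{a'b}\qquad(a<a'\le b<b').
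\end{equation}
Only finitely many monomials satisfy \eqref{weight}. Choose $\eps>0$ so small that, among these, smaller corner degree implies smaller weight. Then perturb the $\omega_{ab}$ with $a<b$ to be linearly independent over $\mathbb Q$, keeping this property and \eqref{monge}. The \emph{initial monomial} of a non-zero polynomial is its unique monomial of least weight.

By \eqref{monge}, undoing an inversion in a non-zero term of a top minor of $u$ gives a non-zero term of smaller weight. So the initial monomial of a top minor is its diagonal term. The basis element of $V_\mu$ attached to a tableau, restricted to $N$, therefore has initial monomial $u^m$, where $m_{ab}$ counts the entries $b$ in row $a$. These monomials are distinct for distinct tableaux. They satisfy \eqref{rows}, which says that row $k$ has at least as many entries $\le l$ as row $k+1$ has entries $\le l+1$. Hence the initial monomial of every non-zero element of $V_\mu|_N$ satisfies \eqref{rows}. This applies to $p=F(I,\cdot)$.

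We also have $p(u)=F(u^{-1},I)$. Define $u'\in N$ by $u'_{ab}\coloneqq u_{n+1-b,n+1-a}$. By Jacobi's identity, a top minor of $u^{-1}$ of size $k$ is, up to sign, a top minor of $u'$ of size $n-k$. As a function of $u'$, therefore, $p$ lies in $V_{\la^*}|_N$, where $\la^*_k\coloneqq\la_1-\la_{n+1-k}$. The reflection $u\mapsto u'$ preserves \eqref{monge}, and it turns \eqref{rows} for $\la^*$ into \eqref{cols}. So the initial monomial of $p$ satisfies \eqref{cols} too.

The space $\mathcal P$ has exactly $\dim\mathcal P$ initial monomials, so these are precisely the integer hives with sides $\la,\mu,\nu$. Choose a basis of $\mathcal P$ with distinct initial monomials. The order of a linear combination is the least corner degree among the initial monomials of the basis elements that occur in it. Consequently
\begin{equation}\label{count}
\dim\{p\in\mathcal P:\ord p\ge r\}=\#\Big\{\text{integer hives with }\sum_{a\le i,\ b>j}m_{ab}\ge r\Big\}.
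\end{equation}

\emph{Step 4: order and degree.} The space $W_{\le c}$ consists of the $F$ of total degree at most $c$ in the first $j$ columns of $X$ and the first $i$ columns of $Y$. It is stable under the action of lower triangular matrices. The representation generated by a highest weight vector $F$ is spanned by its lower triangular translates, so $F\in\F_cW$ if and only if $F\in W_{\le c}$. Abbreviating $t_k=t_k(z)$, we have
$$F(u_1t_j,u_2t_i)=z^{\kappa_j(\la)+\kappa_i(\mu)}p(u(z)),\qquad u(z)\coloneqq(t_i^{-1}u_2t_i)(t_j^{-1}u_1^{-1}t_j).$$
The entries of $u(z)$ are polynomials in $z^{-1}$. Its corner entries are divisible by $z^{-1}$, since the summation index in the matrix product is either $>i$ or $\le j$. Hence $p(u(z))$ is divisible by $z^{-\ord p}$.

For some $u_1,u_2$ no higher power of $z^{-1}$ divides it. Indeed, given $u\in N$, form $u_1^{-1}$ from the first $i$ rows of $u$ and the other rows of $I$, and form $u_2$ from the first $i$ rows of $I$ and the other rows of $u$. Then $u(z)$ is $u$ with its corner entries divided by $z$. We conclude that $F\in\F_cW$ if and only if $\kappa_j(\la)+\kappa_i(\mu)-\ord p\le c$. The proposition follows from \eqref{coords} and \eqref{count}.
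\end{proof}

Give $W$ a $U(n)\times U(n)$-invariant inner product. Let $E_c$ be the orthogonal projection onto $\F_cW\ominus\F_{c-1}W$, and set
$$K\coloneqq\sum_cc\,E_c.$$
Each $E_c$ commutes with the diagonal action, and hence with the projection $E^\gamma$ onto its $V_\gamma$-isotypic component. Let $\tau$ be the normalized trace on $W=V_\la\otimes V_\mu$. Proposition \ref{graded} says that a uniform integer augmented hive satisfies
\begin{equation}\label{law}
\P(\nu=\gamma,\ h(v)=c)=\tau(E^\gamma E_c).
\end{equation}

\section{Poincar\'e and entropy inequalities on a representation}\label{conc-sec}

We prove Theorem \ref{integer} with $s=\tilde s(\la)$ by letting $SU(n)$ act on the first factor of $W=V_\la\otimes V_\mu$. The argument for the second factor is identical.

Let $\pi$ denote this action, and let $(e_a)$ be a basis of $\mathfrak{su}(n)$ orthonormal for $-\tr(\xi\eta)$. The Casimir element $-\sum_ae_a^2$ acts on $V_\alpha$ as $n\tilde s(\alpha)^2$, and on the adjoint representation as $2n$. On operators on $W$, define
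$$\partial_aX\coloneqq[\pi(e_a),X],\qquad\Delta\coloneqq\sum_a\partial_a^2,\qquad\mathcal E(X,Y)\coloneqq\sum_a\tau(\partial_aX\,\partial_aY)=-\tau(X\Delta Y).$$
For real functions $f,g$, decomposing $\pi(e_a)$ into blocks gives
\begin{equation}\label{dirichlet}
\mathcal E(f(K),g(K))=\sum_{c,c'}q_{cc'}\,(f(c)-f(c'))(g(c)-g(c')),
\end{equation}
where $q_{cc'}\coloneqq\sum_a\tau(|E_c\pi(e_a)E_{c'}|^2)$. Since $\pi(e_a)$ is skew-adjoint, Lemma \ref{formal} and the value of the Casimir element give
\begin{equation}\label{conduct}
q_{cc'}=q_{c'c}\ge0,\qquad q_{cc'}=0\ \text{ if }|c-c'|>1,\qquad\sum_{c'}q_{cc'}=ns^2\tau(E_c).
\end{equation}

\begin{proposition}\label{functional}
Let $\rho$ be a self-adjoint operator on $W$ commuting with the diagonal action. Then
\begin{equation}\label{poincare}
\tau(\rho^2)-\tau(\rho)^2\le\frac1{2n}\mathcal E(\rho,\rho).
\end{equation}
If $\rho$ is positive definite, then also
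\begin{equation}\label{entropy}
\tau(\rho\log\rho)-\tau(\rho)\log\tau(\rho)\le\frac1n\mathcal E(\rho,\log\rho).
\end{equation}
\end{proposition}

Inequalities of the second kind belong to the matrix-valued Bakry--\'Emery theory of Li, Junge and LaRacuente \cite{LJL}. We include a proof to fix the constant.

\begin{proof}
The projection of $\rho$ to $\ker\Delta=I\otimes\operatorname{End}V_\mu$ is its Haar average under conjugation by $\pi$. This average still commutes with the diagonal action, so by Schur's lemma it equals $\tau(\rho)I$. A non-trivial constituent $V_\alpha$ of $\operatorname{End}V_\la$ has $\kappa_n(\alpha)=0$, hence $\alpha_1\ge1$ and $\alpha_n\le-1$. Its Casimir eigenvalue is at least $2+(n-1)(\alpha_1-\alpha_n)\ge2n$. This proves \eqref{poincare}.

For \eqref{entropy}, put $\rho_t\coloneqq e^{t\Delta}\rho$ and $\nabla\rho\coloneqq\sum_b\partial_b\rho\otimes e_b$. For $X=\sum_bX_b\otimes e_b$ with self-adjoint $X_b$, define
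$$J(\rho,X)\coloneqq\sum_b\int_0^\infty\tau\big(X_b(\rho+r)^{-1}X_b(\rho+r)^{-1}\big)\,dr.$$
Then $\mathcal E(\rho,\log\rho)=J(\rho,\nabla\rho)$. Since $\rho_t\to\tau(\rho)I$, differentiating $\tau(\rho_t\log\rho_t)$ shows that the left side of \eqref{entropy} equals $\int_0^\infty J(\rho_t,\nabla\rho_t)\,dt$.

By a theorem of Lieb \cite[Theorem 3]{Lieb}, $J$ is jointly convex in $(\rho,X)$. Let $R_a$ act as $\operatorname{ad}e_a$ on the factor $\mathfrak{su}(n)$. The flow $(\rho,X)\mapsto(e^{r\partial_a}\rho,e^{r(\partial_a+R_a/2)}X)$ combines a unitary conjugation with a rotation of $\mathfrak{su}(n)$, so it preserves $J$. Averaging over a Gaussian time $r$ and using the Trotter product formula, we obtain
$$J(e^{t\Delta}\rho,e^{t\Delta'}X)\le J(\rho,X),\qquad\Delta'\coloneqq\sum_a(\partial_a+R_a/2)^2.$$
Antisymmetry of the structure constants gives $(\partial_a+R_a)\nabla=\nabla\partial_a$. Also $\Delta\nabla=\nabla\Delta$ and $\sum_aR_a^2=-2n$. Therefore
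$$\Delta'\nabla=\Big(\frac12\sum_a(\partial_a+R_a)^2+\frac12\Delta-\frac14\sum_aR_a^2\Big)\nabla=\nabla\Big(\Delta+\frac n2\Big).$$
As $J$ is quadratic in $X$, it follows that $J(\rho_t,\nabla\rho_t)\le e^{-nt}J(\rho,\nabla\rho)$. Integrating in $t$ gives \eqref{entropy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{integer}]
By \eqref{dirichlet} and \eqref{conduct}, $\mathcal E(K,K)\le ns^2$. So \eqref{law} and \eqref{poincare} give $\Var h(v)\le s^2/2$.

Similarly, the inequality $|e^x-e^y|\le\frac12|x-y|(e^x+e^y)$ gives $\mathcal E(e^{\theta K},\theta K)\le ns^2\theta^2\tau(e^{\theta K})$ for real $\theta$. We now run Herbst's argument. By \eqref{entropy}, the function $\Lambda(\theta)\coloneqq\log\E e^{\theta h(v)}$ satisfies $\theta\Lambda'-\Lambda\le s^2\theta^2$, that is, $(\Lambda/\theta)'\le s^2$. Hence $\Lambda(\theta)\le\theta\,\E h(v)+s^2\theta^2$ for all $\theta$. Markov's inequality gives the tail bound.
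\end{proof}

\begin{lemma}[Scaling limit]\label{scaling}
Suppose that $\alpha_t,\beta_t\in\Spec\cap\Z^n$ satisfy $\alpha_t/t\to\la$ and $\beta_t/t\to\mu$ as $t\to\infty$, where $\la,\mu\in\Spec^\circ$. Then the uniform integer augmented hive with sides $\alpha_t,\beta_t$, divided by $t$, stays bounded and converges in law to the uniform augmented hive with sides $\la,\mu$.
\end{lemma}

\begin{proof}
Use as coordinates the $m_{ab}$ and the pattern entries below the top row. The augmented hives form a polytope $\{x:Lx\le b(\la,\mu)\}$ with non-empty interior, where $L$ is fixed and $b$ is linear. For each $\eps>0$, the polytope for $\alpha_t/t,\beta_t/t$ eventually lies between those obtained by decreasing and increasing every entry of $b(\la,\mu)$ by $\eps$. Take Riemann sums over the lattice of mesh $1/t$, and let $\eps\to0$.
\end{proof}

Since $\tilde s(\alpha_t)/t\to s(\la)$, and likewise for $\mu$, Theorem \ref{main}(i) follows from Theorem \ref{integer}.

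\section{Construction of the matrix model}\label{matrix-sec}

We obtain $H_v$ by measuring $K$ in tensor power states. Such states were used for Horn's problem by Christandl \cite{Chr}. We need the spectrum estimation theorem of Keyl and Werner \cite{KW}: if $A\ge0$ has trace one and $\alpha$ is drawn with probability $\tr(E^\alpha A^{\otimes d})$, where $E^\alpha$ is the isotypic projection in $(\C^n)^{\otimes d}$, then $\alpha/d\to\spec A$ in probability as $d\to\infty$.

\begin{proof}[Proof of Theorem \ref{matrix}]
First let $A,B$ be positive definite. On the direct sum of the $G\times G$ representations $W_{d,e}\coloneqq(\C^n)^{\otimes d}\otimes(\C^n)^{\otimes e}$, consider the positive operator of trace one
$$\rho_{A,B}\coloneqq e^{-\tr A-\tr B}\bigoplus_{d,e\ge0}\frac{A^{\otimes d}\otimes B^{\otimes e}}{d!\,e!}.$$
Let $Z(A,B)$ be a random variable taking the value $c$ with probability $\tr(E_c\rho_{A,B})$. On $W_{d,e}$ we have $0\le K\le d+e$, so $0\le\E Z(A,B)\le\tr A+\tr B$.

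\emph{Subadditivity.} The projections $E_c$ commute with permutations of the first $d$ and of the last $e$ tensor factors. So in computing the law of $Z(A+A',B+B')$ we may expand tensor powers by the binomial theorem. This shows that the same law arises from the state $\rho_{A,B}\otimes\rho_{A',B'}$ and the filtration of the spaces $W_{d,e}\otimes W_{d',e'}$. By Lemma \ref{formal}, the projection onto $\F_c$ of such a product dominates $\sum_{c_1+c_2\le c}E_{c_1}\otimes E_{c_2}$. Therefore
\begin{equation}\label{subadd}
Z(A+A',B+B')\text{ is stochastically dominated by }Z(A,B)+Z(A',B'),
\end{equation}
where the summands are independent. Write $Z_t\coloneqq Z(tA,tB)$. By Fekete's lemma,
$$H_v(A,B)\coloneqq\lim_{t\to\infty}\E Z_t/t$$
exists. It is subadditive, positively homogeneous and invariant under unitary conjugation. In particular it is convex, and thus continuous on positive definite pairs.

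Fix $r>0$. By \eqref{subadd}, $Z_t$ is dominated by a sum of $\lfloor t/r\rfloor$ independent copies of $Z_r$ and a remainder of bounded mean. The law of large numbers gives
$$\limsup_{t\to\infty}\E(Z_t/t-H_v)_+\le(\E Z_r/r-H_v)_+.$$
The right side tends to zero as $r\to\infty$. Since also $\E(Z_t/t-H_v)\to0$, we get $Z_t/t\to H_v(A,B)$ in probability.

\emph{Identification of the law.} The $E_c$, the isotypic projections for $G\times G$, and those for the diagonal copy of $G$ all commute. In the state $\rho_{tA,tB}$ they therefore define a joint law for $Z_t$, a pair $(\alpha_t,\beta_t)$, and a diagonal highest weight $\gamma_t$. The Keyl--Werner theorem gives $\alpha_t/t\to\spec A$ and $\beta_t/t\to\spec B$ in probability. It also gives $\gamma_t/t\to\spec(A+B)$, because $E^\gamma$ commutes with all permutations of the $d+e$ factors and the binomial theorem applies again.

Now average over a Haar pair $(A,B)$ with positive spectra $\la,\mu\in\Spec^\circ$. The averaged state commutes with $U(n)\times U(n)$. On the $(\alpha,\beta)$-isotypic component it is thus the identity of $V_\alpha\otimes V_\beta$ tensored with an operator on the multiplicity space, and $E_c,E^\gamma$ act trivially on that space. By \eqref{law}, the law of $(\gamma_t,Z_t)$ given $(\alpha_t,\beta_t)$ is that of $(\nu,h(v))$ for the uniform integer augmented hive with sides $\alpha_t,\beta_t$. Lemma \ref{scaling} now gives (i) for positive spectra.

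\emph{The bounds.} Every hive satisfies $h(i,j)\le\kappa_j(\la)+\kappa_i(\mu)$, by \eqref{coords}. It also satisfies $h(i,j)-h(i,i)\le h(0,j-i)$, by summing \eqref{rh2}. So (ii) holds almost surely for Haar pairs as above, and by continuity for all positive definite pairs. Next, $\F_cW\subset W_{\le c}$ shows that $Z(A,B)$ stochastically dominates the degree in the state $\rho_{A,B}$. The mean of the degree is $\sum_{a\le j}A_{aa}+\sum_{a\le i}B_{aa}$. With unitary invariance this gives (iii).

\emph{Extension to all Hermitian pairs.} For $r>0$, subadditivity and (ii) give
$$H_v(A+rI,B+rI)\le H_v(A,B)+(i+j)r.$$
By (i), the two sides have the same law for a Haar pair with simple positive spectra. Hence they agree almost surely, and then everywhere by continuity. Using this identity with large $r$ extends $H_v$ to all Hermitian pairs and preserves all the stated properties.
\end{proof}

\section{Using edge estimates to treat GUE boundary data}\label{gue-sec}

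We now prove Theorem \ref{gue}. We may assume $j\ge1$. Put $p\coloneqq j-i$ and $\sigma_\nu^2\coloneqq\sigma_\la^2+\sigma_\mu^2$, and set
$$A\coloneqq\sigma_\la M,\qquad B\coloneqq\sigma_\mu M',\qquad C\coloneqq A+B\eqqcolon\sigma_\nu M'',\qquad H\coloneqq H_v(A,B).$$
Then $M''$ is a GUE matrix, and $h(v)$ has the law of $\sqrt nH$. With $w_k\coloneqq n^{-1/6}k^{2/3}$ and $w\coloneqq w_j$, the goal is $\Var H\asymp w^2$.

The convex function $H_v$ is differentiable almost everywhere; write its gradient at $(A,B)$ as $(P+Q,Q)$. Subadditivity and homogeneity give $\tr((P+Q)X)+\tr(QY)\le H_v(X,Y)$ for all Hermitian $X,Y$. By Theorem \ref{matrix}(ii),
$$\tr(PX)\le\kappa_p(X),\qquad\tr(QX)\le\kappa_i(X),\qquad\tr((P+Q)X)\le\kappa_j(X).$$
Testing on $\pm I$ and on rank one matrices shows that $P$, $Q$ and $P+Q$ lie between $0$ and $I$, with traces $p$, $i$ and $j$. So the squared Lipschitz constant of $H$, as a function of the standard Gaussian vector $(M,M')$, is at most $j\sigma_\la^2+i\sigma_\mu^2$. The Gaussian Poincar\'e and concentration inequalities give the second assertion of Theorem \ref{gue}. They also give $\Var H\ll w^2$ for $j\ge n/4$.

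For smaller $j$ we use the Ornstein--Uhlenbeck covariance formula, as in Chatterjee's work on superconcentration \cite{Chat}. If $X$ is a standard Gaussian vector, let $X_r\coloneqq e^{-r}X+\sqrt{1-e^{-2r}}\tilde X$, with $\tilde X$ an independent copy. For Lipschitz $f$, Hermite expansion gives
\begin{equation}\label{ou}
\cov(f(X),f(X_r))=\int_r^\infty e^{-t}\,\E\langle\nabla f(X),\nabla f(X_t)\rangle\,dt,
\end{equation}
where the expectation in the integrand is non-negative and non-increasing in $t$.

Let $x_1\ge\dots\ge x_n$ be the eigenvalues of $M$, let $N(x)$ count those exceeding $x$, and let $\Pi_k(M)=\nabla\kappa_k(M)$ be the projection onto the top $k$ eigenvectors. An event has \emph{overwhelming probability} if its complement has probability $O_\ell(n^{-\ell})$ for every $\ell$. We use the following known facts.
\begin{itemize}
\item[(G1)] The eigenvalues form a determinantal process with a symmetric kernel. So the two-point function is at most the product of the one-point functions, and $\Var N(x)\le\E N(x)$. Uniformly in $x$, $\E N(x)$ differs by $O(1)$ from the value given by the semicircle law on $[-2\sqrt n,2\sqrt n]$ \cite{GT}.
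\item[(G2)] The variables $n^{1/6}(x_1-2\sqrt n)$ are tight \cite{TW}. With overwhelming probability, each $x_k$ with $k\le n/2$ is within $n^{-1/6}k^{-1/3}\log^{O(1)}n$ of its classical location \cite{TV}.
\item[(G3)] Let $\phi_a$ be the orthonormal Hermite functions for the weight $e^{-x^2/2}$. The extended Hermite kernel \cite{TWDyson} gives, for bounded $\Psi$ and $r>0$,
$$\cov(\tr\Psi(M),\tr\Psi(M_r))=\sum_{0\le a<n\le b}e^{-(b-a)r}\Big(\int\Psi\phi_a\phi_b\Big)^2.$$
Also $\phi_a(x)^2\ll|4a+2-x^2|^{-1/2}$ for all $a,x$ \cite{AW}.
\end{itemize}
We also use Borell's lemma: the $L^2$ and $L^4$ norms of a real log-concave random variable are bounded by a constant times the mean, or the upper quartile, of its absolute value.

\begin{lemma}[Edge estimates]\label{edge}
The following hold uniformly in $1\le k\le n$.
\begin{itemize}
\item[(i)] The variables $(x_k-2\sqrt n)/w_k$ are tight.
\item[(ii)] $\Var\kappa_k(M)\ll w_k^2$.
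\item[(iii)] For fixed $r>0$, $\E\tr(\Pi_k(M)\Pi_k(M_r))\ll_r(k^2+n^{1/3})/n$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), the upper tail is controlled by $x_k\le x_1$. Let $R$ be large. If $Rw_k\le4\sqrt n$, then $\E N(2\sqrt n-Rw_k)\gg R^{3/2}k$ by (G1), and Chebyshev's inequality gives $\P(x_k\le2\sqrt n-Rw_k)\ll R^{-3/2}$. Otherwise $x_k\le2\sqrt n-2Rw_k$ forces $x_n\le-2\sqrt n-Rn^{-1/6}$, which is unlikely by (G2) and symmetry.

For (ii), the density of the ordered eigenvalues is log-concave, so (i) and Borell's lemma give $\|x_1-x_l\|_{L^2}\ll w_l$. The Hessian of minus the logarithm of this density is the form
$$\mathcal H(u)=|u|^2+\sum_{a\ne b}\frac{(u_a-u_b)^2}{(x_a-x_b)^2}.$$
Let $\bar u_l$ be the mean of $u_1,\dots,u_l$. By Cauchy--Schwarz, $|\bar u_n|\le\mathcal H(u)^{1/2}/\sqrt n$, and $|\bar u_l-\bar u_{l'}|\le\mathcal H(u)^{1/2}(x_1-x_{l'})/l$ for $l\le l'$. Summing over dyadic scales,
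$$|u_1+\dots+u_k|\le\mathcal H(u)^{1/2}\Big(\frac k{\sqrt n}+\sum_{m\ge0}2^{-m}\big(x_1-x_{\min(2^{m+1}k,n)}\big)\Big).$$
The bracket has $L^2$ norm $\ll k/\sqrt n+\sum_m2^{-m/3}w_k\ll w_k$. The Brascamp--Lieb inequality \cite{BL} bounds $\Var\kappa_k(M)$ by $\E\sup_u(u_1+\dots+u_k)^2/\mathcal H(u)$, which proves (ii).

In (iii) the left side increases with $k$ and is at most $k$. So we may assume $n^{1/6}\le k\le\eps n$ for a small constant $\eps$. Let $\Psi$ be the tent function with slope $1$ on $[2\sqrt n-Rw_k,2\sqrt n+Rw_k]$ and slope $-1$ on the next interval of the same length. For a large constant $R$, (G2) gives $\Psi'(M)\ge\Pi_k(M)$ with overwhelming probability, and likewise for $M_r$. For small $\eps$ the support of $\Psi$ lies in $[\sqrt n,\infty)$, so (G3) gives
$$\int\Psi\phi_a^2\ll n^{-1/4}w_k^{3/2}=k/\sqrt n$$
for all $a$. By (G3) and Cauchy--Schwarz, $\cov(\tr\Psi(M),\tr\Psi(M_{r/2}))\ll_rk^2/n$. Restricting the integral in \eqref{ou} to $[r/2,r]$ gives $\E\tr(\Psi'(M)\Psi'(M_r))\ll_rk^2/n$, and (iii) follows.
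\end{proof}

We next show that the second bound in Theorem \ref{matrix}(ii) is nearly attained. Set
$$D\coloneqq\kappa_p(A)+\kappa_i(C)-H\ge0.$$
Write $\Pi=\Pi_p(A)$ and $\Pi'=\Pi_i(C)$. Choose a projection $P_2\le I-\Pi$ of rank $i$ whose range contains that of $(I-\Pi)\Pi'$. Then $\tr(P_2\Pi')=i-\tr(\Pi\Pi')$. Apply Theorem \ref{matrix}(iii) with $P_1=\Pi+P_2$. Since $C$ commutes with $\Pi'$, we get
$$D\le\tr(C(\Pi'-P_2))=\tr(C\Pi'(I-P_2))-\tr(C(I-\Pi')P_2)\le2\|C\|_{\mathrm{op}}\tr(\Pi\Pi').$$
The pair $(M,M'')$ has the law of $(M,M_r)$ with $e^{-r}=\sigma_\la/\sigma_\nu$. Also $\|C\|_{\mathrm{op}}\ll\sqrt n$ with overwhelming probability, and the exceptional event is negligible by Cauchy--Schwarz. Lemma \ref{edge}(iii) therefore gives
\begin{equation}\label{deficit}
\E D\ll(j^2+n^{1/3})/\sqrt n.
\end{equation}

This forces $P$ and $Q$ to live near the top of the spectrum. Euler's identity gives $H=\tr(PA)+\tr(QC)$, so $D$ is the sum of the non-negative quantities $\kappa_p(A)-\tr(PA)$ and $\kappa_i(C)-\tr(QC)$. For $p\ge1$, the first equals $\sigma_\la\sum_a(1_{a\le p}-P_{aa})(x_a-x_p)$ in an eigenbasis of $M$, and every summand is non-negative. Since $x_j\le x_p$, we obtain
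\begin{equation}\label{local}
\tr\big(P\,(x_j-M)_+\big)\ll D.
\end{equation}
This is trivial for $p=0$. The same estimate holds for $Q$, with $M''$ and its eigenvalues.

\begin{proof}[Proof of the upper bound $\Var H\ll w^2$]
Suppose first that $j\le n^{1/4}$. The variable $D$ has the law of $h(0,p)+h(i,i)-h(i,j)$ divided by $\sqrt n$, so it is log-concave. By \eqref{deficit} and Borell's lemma, $\|D\|_{L^2}\ll w$. Lemma \ref{edge}(ii) finishes this case.

It remains to treat $n^{1/4}\le j\le n/4$. For a Hermitian matrix-valued function $Y$ of $X=(M,M')$, set
$$[Y]^2\coloneqq\int_0^\infty e^{-t}\,\E\tr\big(Y(X)Y(X_t)\big)\,dt.$$
This is a Hilbert norm with $[Y]^2\le\E\tr Y^2$. If $0\le Y\le Y'$ pointwise, then $[Y]\le[Y']$. By \eqref{ou},
$$\Var H=\sigma_\la^2[P+Q]^2+\sigma_\mu^2[Q]^2\ll[P]^2+[Q]^2.$$
Now let $\Pi\coloneqq\Pi_{2j}(M)$. Since $0\le\Pi P\Pi\le\Pi$, we have
$$[\Pi P\Pi]^2\le[\Pi]^2=\Var\kappa_{2j}(M)\ll w^2.$$
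By (G2), $x_j-x_{2j}\gg w$ with overwhelming probability. So \eqref{local} and \eqref{deficit} give
$$[P-\Pi P\Pi]^2\le2\,\E\tr(P(I-\Pi))\ll\frac{j^2}{w\sqrt n}=w^2.$$
Thus $[P]\ll w$. The same argument with $M''$ bounds $[Q]$.
\end{proof}

\begin{proof}[Proof of the lower bound $\Var H\gg w^2$]
Suppose first that $p\ge j/2$. Let $\theta\coloneqq2\sqrt n-Rw$ for a large constant $R$. Choose a smooth function $0\le\psi\le1$ which vanishes below $\theta-w$, equals $1$ above $\theta$, and has $|\psi'|\le2/w$. By \eqref{deficit}, $\E D\ll jw$. By Lemma \ref{edge}(i) and Markov's inequality, with probability at least $1/2$ we have both $x_j\ge\theta+Rw/2$ and $D\le4\E D$. On this event \eqref{local} gives $\tr(P\,1_{M<\theta})\ll j/R$, so $\tr(P\psi(M))\ge j/4$ if $R$ is large. Fix such an $R$.

Let $\delta\coloneqq\tr(M\psi(M))-\operatorname{div}\psi(M)$ be the Gaussian divergence of the vector field $M\mapsto\psi(M)$. It has mean zero, and integration by parts gives
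\begin{align*}
\cov(H,\delta)&=\sigma_\la\,\E\tr((P+Q)\psi(M))\gg j,\\
\E\delta^2&=\E\sum_a\psi(x_a)^2+\E\sum_{a,b}\Big(\frac{\psi(x_a)-\psi(x_b)}{x_a-x_b}\Big)^2,
\end{align*}
where the quotient means $\psi'(x_a)$ if $a=b$. Put $N_0\coloneqq N(\theta-w)$ and $S\coloneqq\sum_b(w+(\theta-x_b)_+)^{-2}$. The double sum is $\ll N_0S$. By (G1), $\E N(\theta-tw)\ll t^{3/2}j$ for $t\ge1$. Hence $\E N_0\ll j$ and, by dyadic summation, $\E S\ll j/w^2$. The two-point bound in (G1) now gives
$$\E\delta^2\ll\E N_0+\E N_0\,\E S+w^{-2}\E N_0\ll j^2/w^2,$$
where we used $w^2\le j$. By Cauchy--Schwarz, $\Var H\gg w^2$.

If instead $i\ge j/2$, use the independent GUE coordinates $M''$ and $(\sigma_\mu M-\sigma_\la M')/\sigma_\nu$. The gradient of $H$ in $M''$ is then $\sigma_\nu Q+(\sigma_\la^2/\sigma_\nu)P\ge\sigma_\nu Q$. So the same proof applies with $Q,M''$ in place of $P,M$.
\end{proof}

This completes the proof of Theorem \ref{gue}.

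\section{Lower bounds for deterministic boundary data}\label{lower-sec}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Let $(A,B)$ be a Haar pair. Schur orthogonality on traceless Hermitian matrices gives
\begin{equation}\label{trace}
\Var\tr(AB)=\frac{n^2}{n^2-1}s(\la)^2s(\mu)^2.
\end{equation}
Since $|\nu|^2=|\la|^2+|\mu|^2+2\tr(AB)$, we get $\Var|\nu|^2\ge4s(\la)^2s(\mu)^2$. Let $g_k\coloneqq\nu_k-\nu_{k+1}\ge0$, and use primes for an independent copy of the hive. Summation by parts gives
$$|\nu|^2-|\nu'|^2=\sum_{k=1}^{n-1}\big(h(k,k)-h'(k,k)\big)(g_k+g_k').$$
Each factor is a log-concave random variable. By H\"older's inequality and Borell's lemma, the $L^2$ norm of the right side is $\ll\max_k(\Var h(k,k))^{1/2}\sum_k\E g_k$. As $\sum_kg_k\le\la_1-\la_n+\mu_1-\mu_n$, the first claim follows.

For the second, replace $\la$ by $R\la$ and let $R\to\infty$. The quantity $\kappa_k(RA+B)-R\kappa_k(A)$ stays bounded and tends to $\tr(\Pi_k(A)B)$. By \eqref{trace}, applied to $\Pi_k(A)$ and $B$, the limit has variance $k(n-k)s(\mu)^2/(n^2-1)$. For $k=\lfloor n/2\rfloor$ this is at least $s(\mu)^2/4$.
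\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Let $n=3r$ and let $L$ be a positive integer. With exponents denoting repetition, take
$$\la=\mu=((2L)^r,L^r,0^r),\qquad\nu=((3L)^r,(2L)^r,L^r).$$
The skew shape $\nu/\la$ consists of three copies of the rectangle $R=(L^r)$, in disjoint rows and columns. As a representation of $\mathrm{GL}_{2r}$, the square $V_R\otimes V_R$ is multiplicity free \cite{Okada}, with highest weights
$$\eta=(L+y_1,\dots,L+y_r,L-y_r,\dots,L-y_1),\qquad L\ge y_1\ge\dots\ge y_r\ge0.$$
So the first two rectangles have exactly one Littlewood--Richardson filling of each such content $\eta$, and no others. The number of ways to complete this filling to one of content $\mu$ is the multiplicity of $V_\mu$ in $V_\eta\otimes V_R$. This equals the multiplicity of $V_\eta$ in $V_\mu\otimes V_R^*\cong V_R\otimes V_R$, namely one. The integer hives are thus indexed by $y$, and \eqref{coords} gives
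$$h(r,2r)=\kappa_{2r}(\la)+\kappa_r(\eta)=4rL+y_1+\dots+y_r.$$
Lattice points in the dilates of this hive polytope equidistribute for Lebesgue measure on its affine hull. So for the uniform real hive, $h(r,2r)-4rL$ is distributed as a sum of $r$ independent uniform variables on $[0,L]$. For $L=n$ its variance is $n^3/36$.

It remains to separate the repeated eigenvalues. Add to the boundary data $\eps$ times those of the hive $-(i^2-ij+j^2)$, for which all rhombus inequalities are strict. The sides then lie in $\Spec^\circ$, and the hive polytope $\mathcal K_\eps$ has non-empty interior. Take affine coordinates $(y,z)$ in which $z=0$ is the affine hull of $\mathcal K_0$. The inequalities that are tight on all of $\mathcal K_0$ involve only $z$. For $\eps=0$ they force $z=0$, so for $\eps>0$ they say $z\in\eps\mathcal K'$, where $\mathcal K'$ is a fixed bounded polytope with non-empty interior. The other inequalities are strict on the relative interior of $\mathcal K_0$. After rescaling $z$ by $1/\eps$, the sets $\mathcal K_\eps$ therefore stay bounded, and their indicators converge almost everywhere to that of $\mathcal K_0\times\mathcal K'$. Hence the uniform law on $\mathcal K_\eps$ tends to that on $\mathcal K_0$, and the variance exceeds $n^3/40$ for small $\eps$.
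\end{proof}

\section{Open questions}

\begin{enumerate}
\item If all three sides are prescribed and of size $O(n)$, is $\Var h(v)=O(n^3)$? Our argument does not apply, since the action on one tensor factor does not preserve $\nu$.
\item Can the constant $1/2$ in Theorem \ref{main} be lowered to $1/4+o(1)$?
\item For deterministic spectra of size $O(n)$, is $\E\max_v|h(v)-\E h(v)|=O(n)$? At which interior vertices is the variance of order $n^2$?
\end{enumerate}

\end{document}
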